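\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\gen}{\mathcal{L}}

\begin{document}

\title{Parisian ruin for a refracted L\'evy process by counting excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of the formula of Lkabous, Czarna and Renaud for the probability of Parisian ruin of a refracted L\'evy process. This probability is determined by the mean number of negative excursions that outlast the delay, and the mean follows from It\^o's formula and Kendall's identity. A single computation covers paths of bounded and of unbounded variation, and every initial surplus.
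\end{abstract}

\maketitle

\section{Introduction}

Under Parisian ruin, an insurer whose surplus becomes negative is given time to recover, and fails only if one stay below zero outlasts this delay. The delay may be deterministic \cite{CP,LCP} or drawn at random for each stay \cite{LRZ,BPPR}. A variant compares it with the total time spent below zero \cite{GR}. Here the delay is a fixed number $r>0$. For a spectrally negative L\'evy process $X$ with scale function $W$ and Parisian ruin time $\kappa_r$, the basic result is due to Loeffen, Czarna and Palmowski.

\begin{theorem}[\cite{LCP}]\label{T:LCP}
If $\e[X_1]>0$ then, for every $x\in\reals$,
\[
\p_x(\kappa_r<\infty)=1-\e[X_1]\,\frac{\int_0^\infty W(x+z)\,z\,\p(X_r\in\md z)}{\int_0^\infty z\,\p(X_r\in\md z)} .
\]
\end{theorem}

Lkabous, Czarna and Renaud \cite{LCR} extended this formula to a refracted L\'evy process $U$, whose premium rate is higher by $\delta$ while the surplus is negative. Their result is Theorem~\ref{T:main} below. We give a simpler proof of it, which does not use Theorem~\ref{T:LCP} and recovers it when $\delta=0$.

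Both \cite{LCP} and \cite{LCR} condition on the first passage below zero and obtain a linear equation for the survival probability from zero. For paths of unbounded variation this equation is a tautology, so they perturb the ruin time by a parameter $\epsilon$ and pass to the limit. In the refracted case, the coefficient of the equation also requires a two-sided exit identity for the scale functions of two processes, followed by a double limit. For $\delta=0$ and unbounded variation, Li and Zhou \cite{LZ} avoid the perturbation by using the excursion measure, which they identify through Laplace transforms of weighted occupation times.

We compute instead the mean of the number $N_r$ of negative excursions longer than $r$. The process starts afresh from zero after each of them, so, when $U$ drifts to infinity,
\[
\p_x(\text{Parisian ruin})=\frac{\e_x[N_r]}{1+\e_0[N_r]} .
\]
This relation does not degenerate when short excursions accumulate. Moreover, $\int_r^{r'}N_s\,\md s$ is the time spent below zero with a remaining time to recovery between $r$ and $r'$. Its mean is therefore given by the potential density of $U$ and Kendall's identity, and we obtain that density from two applications of It\^o's formula. We need no approximation of the ruin time, no excursion measure, no $q$-scale function and no exit identity for $U$.

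Several ingredients come from earlier work. Writing a hitting probability as a ratio of mean numbers of visits is a classical device for Markov chains. Negative excursions were counted in the compound Poisson model by Eg\'idio dos Reis \cite{dR}, and a geometric sum over them is used by Lkabous and Palmowski \cite{LP} to study the longest one. The use of Kendall's identity for Parisian ruin is taken from \cite{LCP}. The potential density in Lemma~\ref{L:potential} is a limiting case of a formula of Kyprianou and Loeffen \cite[Theorem~6(iv)]{KL}; see also \cite{ZW}. Those papers reach it by approximating the driving process, and we prove it directly. To our knowledge, the first-moment route to the Parisian formula is new.

Section~2 describes the model and lists the classical facts that we use. Section~3 states the theorem, Section~4 gives two examples and Section~5 contains the proof. The Appendix records elementary properties of scale functions.

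\section{The model and background material}

\subsection{L\'evy insurance risk processes}

Let $X$ be a L\'evy process with no positive jumps and non-monotone paths, on a filtered probability space satisfying the usual conditions. We write $\p_x$ and $\e_x$ when $X_0=x$, and drop the index when $x=0$. For $\lambda\geq0$ we have $\e[\me^{\lambda X_t}]=\me^{t\psi(\lambda)}$, where
\[
\psi(\lambda)=\gamma\lambda+\tfrac12\sigma^2\lambda^2+\int_0^\infty\bigl(\me^{-\lambda z}-1+\lambda z\ind_{(0,1]}(z)\bigr)\Pi(\md z).
\]
Fix $\delta\geq0$ and put $Y_t=X_t-\delta t$. As in \cite{LCR}, if $X$ has bounded variation we assume that $\delta$ is smaller than its drift, so that $Y$ is not monotone either. Set
\[
\mu=\e[X_1]\in[-\infty,\infty),\qquad m=\e[Y_1]=\mu-\delta .
\]
The scale functions $W$ of $X$ and $\WW$ of $Y$ vanish on $(-\infty,0)$, are continuous on $[0,\infty)$, and satisfy
\begin{equation}\label{E:scale}
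\int_0^\infty\me^{-\lambda y}W(y)\,\md y=\frac1{\psi(\lambda)},\qquad
\int_0^\infty\me^{-\lambda y}\WW(y)\,\md y=\frac1{\psi(\lambda)-\delta\lambda}
\end{equation}
for large $\lambda$, and for all $\lambda>0$ when $m>0$.

\subsection{Refracted L\'evy processes}

The surplus $U$ is the solution of
\begin{equation}\label{E:sde}
U_t=X_t-\delta\int_0^t\ind_{\{U_s>0\}}\,\md s,\qquad t\geq0 .
\end{equation}
By \cite[Theorem~1 and the remarks following it]{KL}, this equation has a unique strong solution, which is a strong Markov process. As noted in \cite{LCR}, it may equivalently be written $\md U_t=\md Y_t+\delta\ind_{\{U_t<0\}}\md t$. Clearly $U$ has no positive jumps, and its increments lie between those of $Y$ and those of $X$. In the notation of \cite{LCR}, let
\begin{equation}\label{E:w}
w(x;-z)=W(x+z)+\delta\int_0^\infty\WW(x-y)W'(y+z)\,\md y,\qquad x\in\reals,\ z>0 .
\end{equation}
Only $y\leq x$ contributes to the integral, so $w(x;-z)=W(x+z)$ for $x\leq0$.

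\subsection{Classical ruin and first passage}

We use three textbook facts about L\'evy processes. First, almost surely, $Y_t\to\infty$ if $m>0$, and $\liminf_{t\to\infty}Y_t=-\infty$ if $m\leq0$ \cite[Chapter~7]{Kyp}. Second, if $m>0$ then \cite[Theorem~8.1]{Kyp}
\begin{equation}\label{E:classical}
\p_x\Bigl(\inf_{t\geq0}X_t\geq0\Bigr)=\mu W(x),\qquad
\p_x\Bigl(\inf_{t\geq0}Y_t\geq0\Bigr)=m\WW(x).
\end{equation}
Third, let $\tau_z^+=\inf\{t>0\colon X_t\geq z\}$, and for $s>0$ define the finite measure
\[
\rho_s(\md z)=\frac zs\,\p(X_s\in\md z),\qquad z>0 .
\]
Kendall's identity \cite[Corollary~VII.3]{Ber} states that, as measures on $(0,\infty)^2$,
\begin{equation}\label{E:kendall}
\p(\tau_z^+\in\md s)\,\md z=\rho_s(\md z)\,\md s .
\end{equation}

\section{Main results}

For $r>0$, the time of Parisian ruin of $U$ is the stopping time
\[
\kappa_r^U=\inf\{t>0\colon t-g_t^U>r\},\qquad g_t^U=\sup\{s\in[0,t]\colon U_s\geq0\},
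\]
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

\begin{theorem}[{\cite[Theorem~2]{LCR}}]\label{T:main}
For every $x\in\reals$ and $r>0$,
\begin{equation}\label{E:main}
\p_x\bigl(\kappa_r^U<\infty\bigr)=1-\bigl(\e[X_1]-\delta\bigr)_+\,\frac{\int_0^\infty w(x;-z)\,z\,\p(X_r\in\md z)}{\int_0^\infty z\,\p(X_r\in\md z)-\delta r}.
\end{equation}
\end{theorem}

When $\e[X_1]\leq\delta$, the right-hand side is read as $1$. When $\e[X_1]>\delta$, the proof shows that the denominator is positive.

\subsection{The number of long excursions}

A \emph{negative excursion} is a connected component of $\{t\geq0\colon U_t<0\}$. By right-continuity, each one is an interval of positive length. Since $U$ has no positive jumps, $U=0$ at the right endpoint of each bounded one. Let
\[
N_r=\text{the number of negative excursions of length greater than }r .
\]
Then $\{\kappa_r^U<\infty\}=\{N_r\geq1\}$, and on this event $\kappa_r^U$ lies in the first such excursion.

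\begin{remark}
For $m>0$, the proof gives a meaning to the denominator in \eqref{E:main}: it equals $mr(1+\e[N_r])$. With $X_r^-=\max(-X_r,0)$, this can be written
\begin{equation}\label{E:zero}
\e[N_r]=\frac{\e[X_r^-]}{mr},\qquad\text{so that}\qquad
\p\bigl(\kappa_r^U<\infty\bigr)=\frac{\e[X_r^-]}{mr+\e[X_r^-]} .
\end{equation}
Thus, for a given $X$ started from zero, refraction multiplies the mean number of long excursions by $\mu/m$, whatever the delay.
\end{remark}

\section{Examples}

Let $m>0$ and $x\geq0$. Until it first goes below zero, $U$ coincides with $Y$. In the two models below, the probability of this passage is proportional to $\me^{-Rx}$ for a constant $R$, and the law of the deficit, given that the passage occurs, does not depend on $x$. The strong Markov property and \eqref{E:zero} then give
\[
\p_x\bigl(\kappa_r^U<\infty\bigr)=\me^{-Rx}\,\frac{\e[X_r^-]}{mr+\e[X_r^-]} .
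\]

\subsection{Cram\'er--Lundberg processes with exponential claims}

Let $X$ have premium rate $c$, claim arrival rate $\eta$ and exponential claims of mean $1/\alpha$. Then $m=c-\delta-\eta/\alpha$ and $R=\alpha-\eta/(c-\delta)$, and $\e[X_r^-]$ is the stop-loss premium of the aggregate claims on $[0,r]$ with retention $cr$.

\subsection{Brownian risk processes}

Let $X$ be a Brownian motion with drift $c$ and volatility $\sigma$. Then $m=c-\delta$ and $R=2m/\sigma^2$. With $\mathcal N$ the standard normal distribution function,
\[
\e[X_r^-]=\sigma\sqrt{\frac r{2\pi}}\;\me^{-c^2r/(2\sigma^2)}-cr\,\mathcal N\Bigl(-\frac{c\sqrt r}{\sigma}\Bigr).
\]

\section{Proofs}

\subsection{Intermediate results}

In this subsection we assume $m>0$. Then $U_t\geq Y_t\to\infty$, so every negative excursion is bounded.

\begin{lemma}\label{L:renewal}
For $x\in\reals$ and $r>0$, we have $\e_x[N_r]=\p_x(\kappa_r^U<\infty)\,(1+\e[N_r])$.
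\end{lemma}

\begin{proof}
On $\{\kappa_r^U<\infty\}$, the first excursion longer than $r$ ends at the finite stopping time $T=\inf\{t\geq\kappa_r^U\colon U_t\geq0\}$, and $U_T=0$. On this event, $N_r-1$ counts the excursions longer than $r$ after $T$. Off it, $N_r=0$. Apply the strong Markov property at $T$.
\end{proof}

Next we find the potential measure $G_x(\md y)=\int_0^\infty\p_x(U_t\in\md y)\,\md t$ below zero.

\begin{lemma}\label{L:potential}
For $x\in\reals$, the measure $G_x$ has a density on $(-\infty,0)$, whose value at $-z$ is
\[
u(x,z)=\frac{1-\delta W(z)}{m}-w(x;-z).
\]
\end{lemma}

\begin{proof}
The generator of $X$ is
\[
\gen f(y)=\gamma f'(y)+\tfrac12\sigma^2f''(y)+\int_0^\infty\bigl(f(y-z)-f(y)+z\ind_{(0,1]}(z)f'(y)\bigr)\Pi(\md z).
\]
If $f$ is smooth and $f,f',f''$ are bounded, It\^o's formula and \eqref{E:sde} give
\begin{equation}\label{E:ito}
\e_x[f(U_t)]-f(x)=\e_x\int_0^t\bigl(\gen f(U_s)-\delta\ind_{\{U_s>0\}}f'(U_s)\bigr)\,\md s .
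\end{equation}
Let $\phi\geq0$ be smooth with compact support, and consider the convolution $f=W*\phi$. Since $W$ is bounded and non-decreasing, $f$ is smooth and non-decreasing, and $f,f',f''$ are bounded. Both $f$ and the bounded continuous function $\gen f$ vanish to the left of the support of $\phi$. By Fubini's theorem, integration by parts and \eqref{E:scale},
\[
\int_\reals\me^{-\lambda y}\gen f(y)\,\md y=\psi(\lambda)\int_\reals\me^{-\lambda y}f(y)\,\md y=\int_\reals\me^{-\lambda y}\phi(y)\,\md y,\qquad\lambda>0 .
\]
Hence $\gen f=\phi$. The same argument for $Y$ shows that $f=\WW*\phi$ satisfies $\gen f-\delta f'=\phi$.

\emph{Above zero.} Let $\phi$ be supported in $(0,\infty)$ and take $f=\WW*\phi$. Then $f'=0$ on $(-\infty,0]$, so the integrand in \eqref{E:ito} is $\phi(U_s)$. Letting $t\to\infty$ and using $\WW(\infty)=1/m$, we get
\begin{equation}\label{E:above}
\int\phi\,\md G_x=f(\infty)-f(x)=\int_0^\infty\phi(y)\Bigl(\frac1m-\WW(x-y)\Bigr)\md y .
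\end{equation}
So $G_x$ has density $1/m-\WW(x-y)$ on $(0,\infty)$.

\emph{Below zero.} Let $\phi$ be supported in $(-\infty,0)$ and take $f=W*\phi$. The integrand in \eqref{E:ito} is now $\phi(U_s)-\delta\ind_{\{U_s>0\}}f'(U_s)$. Move the second term to the other side and let $t\to\infty$. As $\phi,f'\geq0$, monotone convergence and \eqref{E:above} give
\[
\int\phi\,\md G_x=f(\infty)-f(x)+\delta\int_0^\infty f'(y)\Bigl(\frac1m-\WW(x-y)\Bigr)\md y .
\]
Here $f(y)=\int_0^\infty W(y+z)\phi(-z)\,\md z$, and $f'(y)=\int_0^\infty W'(y+z)\phi(-z)\,\md z$ for $y>0$. Since $W(\infty)=1/\mu$, the right-hand side is the integral over $z>0$ of $\phi(-z)$ times
\[
\frac1\mu-W(x+z)+\frac\delta m\Bigl(\frac1\mu-W(z)\Bigr)-\delta\int_0^\infty\WW(x-y)W'(y+z)\,\md y .
\]
This equals $u(x,z)$, by \eqref{E:w} and because $\frac1\mu\bigl(1+\frac\delta m\bigr)=\frac1m$.
\end{proof}

\begin{lemma}\label{L:mean}
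For $x\in\reals$ and $r>0$, we have $\e_x[N_r]=\int_0^\infty u(x,z)\,\rho_r(\md z)<\infty$.
\end{lemma}

\begin{proof}
Let $D_t=\inf\{s\geq0\colon U_{t+s}\geq0\}$ be the remaining time to recovery. During a negative excursion of length $\ell$, it decreases from $\ell$ to $0$ at unit speed, and so spends a time $\int_r^{r'}\ind_{\{\ell>s\}}\md s$ in $(r,r']$, for any $r'>r$. Summing over the excursions,
\[
\int_r^{r'}N_s\,\md s=\int_0^\infty\ind_{\{U_t<0,\ r<D_t\leq r'\}}\,\md t .
\]
Below zero $U$ moves like $X$. Thus, given $U_t=-z<0$, the law of $D_t$ is that of $\tau_z^+$ under $\p$. By Lemma~\ref{L:potential} and Kendall's identity \eqref{E:kendall},
\begin{equation}\label{E:integrated}
\int_r^{r'}\e_x[N_s]\,\md s=\int_0^\infty u(x,z)\,\p(r<\tau_z^+\leq r')\,\md z=\int_r^{r'}\Bigl(\int_0^\infty u(x,z)\,\rho_s(\md z)\Bigr)\md s .
\end{equation}
The lemma follows on dividing by $r'-r$ and letting $r'\downarrow r$, once we check that both integrands in $s$ are right-continuous at $r$.

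On the left this is monotone convergence, since $N_s\uparrow N_r$ as $s\downarrow r$. On the right the integrand is $s^{-1}\e[F(X_s)]$, where $F(z)=z\,u(x,z)\ind_{\{z>0\}}$. By the Appendix, $u(x,\cdot)$ is bounded, $F$ is right-continuous, and $F$ is continuous if $W(0)=0$. If $W(0)>0$, then \eqref{E:classical} and Blumenthal's zero-one law show that, almost surely, $X_s\geq X_r$ for all $s>r$ close enough to $r$. So $F(X_s)\to F(X_r)$ almost surely as $s\downarrow r$. Finally, the variables $F(X_s)$, $r\leq s\leq r+1$, are uniformly integrable, because $\e[\me^{X_s}]=\me^{s\psi(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Suppose that $m>0$, and put
\[
C=\frac1m\int_0^\infty\bigl(1-\delta W(z)\bigr)\rho_r(\md z),\qquad H(x)=\int_0^\infty w(x;-z)\,\rho_r(\md z).
\]
By Lemmas~\ref{L:mean} and~\ref{L:renewal},
\begin{equation}\label{E:key}
C-H(x)=\e_x[N_r]=\p_x\bigl(\kappa_r^U<\infty\bigr)\bigl(1+\e[N_r]\bigr),\qquad x\in\reals .
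\end{equation}
Let $x\to-\infty$. Then $\p_x(\kappa_r^U<\infty)\geq\p(\tau_{-x}^+>r)\to1$, while $H(x)=\int_0^\infty W(x+z)\rho_r(\md z)\to0$ by bounded convergence. Hence $C=1+\e[N_r]$, and \eqref{E:key} becomes
\[
\p_x\bigl(\kappa_r^U<\infty\bigr)=1-\frac{H(x)}{C}.
\]
The first equality in \eqref{E:key}, at $x=0$, gives $\int_0^\infty W(z)\rho_r(\md z)=H(0)=C-\e[N_r]=1$. Therefore $mC=\int_0^\infty\rho_r(\md z)-\delta$, which proves \eqref{E:main}.

Now suppose that $m\leq0$. Then $U$ visits $(-\infty,0]$ at arbitrarily large times, since otherwise $U-Y$ would eventually be constant, whereas $\liminf_{t\to\infty}Y_t=-\infty$. So there are finite stopping times $T_n$ with $U_{T_n}\leq0$ and $T_{n+1}\geq T_n+r+2$. The events
\[
A_n=\{X_{T_n+s}<X_{T_n}\text{ for all }s\in[1,r+2]\}
\]
are independent and have the same probability, which is at least $\p(X_1<-a)\,\p(\sup_{s\leq r+1}X_s\leq a)$ for any $a>0$. This is positive for large $a$: as $X$ has a Gaussian part or negative jumps, $X_1$ is unbounded below. Thus some $A_n$ occurs, almost surely. The increments of $U$ are at most those of $X$, so $U$ is then negative on an interval of length $r+1$, and $\kappa_r^U<\infty$. \qed

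\appendix
\section{Elementary properties of scale functions}

Assume $m>0$. By \eqref{E:classical}, $W$ and $\WW$ are non-decreasing, with limits $1/\mu$ and $1/m$ at infinity. By definition they are right-continuous, with a possible jump only at $0$. The function $W$ is absolutely continuous on $(0,\infty)$ \cite[Lemma~8.2]{Kyp}, and its density $W'$ is integrable because $W$ is monotone and bounded.

The integral in \eqref{E:w} equals $\int_z^\infty\WW(x+z-y)W'(y)\,\md y$. It is therefore bounded by $1/(m\mu)$ and, by dominated convergence, continuous in $z>0$. Consequently $z\mapsto u(x,z)$ is bounded and right-continuous on $(0,\infty)$, and it is continuous if $W(0)=0$.

\end{document}
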